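\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\Ahat}{\mathbf{\widehat{A}}}
\newcommand{\triv}{\underline{\mathbf C}}

\begin{document}

\title[Area extremality and one-dimensional sets]{Area extremality of the sphere with a one-dimensional set removed}
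\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C21, 53C23, 53C24, 53C27, 58J30}
\keywords{scalar curvature, area extremality, Llarull's theorem, topological dimension, Urysohn width}

\begin{abstract}
Let $\Sigma$ be a nonempty closed subset of the unit sphere $\Sph^m$ of topological dimension at most one. We prove that no complete metric on $\Sph^m\setminus\Sigma$ with $\scal\ge m(m-1)$ dominates the round metric on two-vectors, as conjectured by Gromov. Nothing is assumed about the regularity or the measure of $\Sigma$, or about the holonomy along it. More generally, for $m\ge3$ Llarull's rigidity theorem holds for maps from complete spin manifolds whose limit set at infinity has dimension at most one. The statement on metrics extends to sets of Urysohn $1$-width less than $\pi/2$, and a sharp inequality holds for spin targets with nonnegative curvature operator and nonzero Euler characteristic. The main step is to deform a unitary connection near $\Sigma$, after stabilization, to a trivial connection with an arbitrarily small increase of curvature.
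\end{abstract}

\maketitle

\section{Introduction}

Area extremality expresses that the scalar curvature of a metric and the areas of all surfaces cannot be increased at the same time. The model case is the theorem of Llarull \cite{Lla98}: if $X$ is a closed spin $m$-manifold, $m\ge3$, with $\scal\ge m(m-1)$, then every area nonincreasing map $X\to\Sph^m$ of nonzero degree is an isometry. Goette and Semmelmann \cite{GS02} treated targets with nonnegative curvature operator and nonzero Euler characteristic. Zhang \cite{Zha20} and Li, Su, Wang and Zhang \cite{LSWZ24} extended Llarull's theorem to complete manifolds and maps that are locally constant at infinity.

Gromov asked which closed sets $\Sigma$ can be removed from an extremal manifold without losing extremality among complete metrics \cite{Gro18}, \cite[\S3.9]{Gro23}. Two-dimensional sets cannot always be removed. As he points out in \cite{Gro18}, the complement of the $2$-skeleton of a fine triangulation carries complete metrics that dominate the given one and have very large scalar curvature. He conjectured that the sphere remains area extremal after the removal of any closed set of topological dimension at most one \cite{Gro17}, and he recorded the following cases \cite[\S3.9]{Gro23}.

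\begin{theorem}\label{thm:Gromov}
Let $\Sigma\subset\Sph^m$ be a finite set, or a piecewise smooth graph along whose closed curves the spin holonomy of $\Sph^m$ is trivial. Then every complete metric $g$ on $\Sph^m\setminus\Sigma$ that dominates the round metric satisfies $\inf\scal_g\le m(m-1)$.
\end{theorem}

In these cases one can collapse a neighborhood of $\Sigma$ onto $\Sigma$ with almost no stretching. The twisting bundle then becomes trivial at infinity, and the relative index theorem of Gromov and Lawson \cite{GL83} applies. For a general $\Sigma$ both steps fail. The holonomy is nontrivial already along a generic closed curve, a case raised in \cite{Gro18}. More seriously, topological dimension does not control size. If a smooth map $\Phi:\Sph^m\to\Sph^m$ of nonzero degree sends $\Sigma$ into a piecewise smooth graph, then
\[
\sup\|\Lambda^2d\Phi\|^{m/2}\ge\frac{\vol(\Sph^m)}{\vol(\Sph^m\setminus\Sigma)},
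\]
and there are arcs $\Sigma$ for which the right side is as large as one likes. Thus the conjecture cannot be reduced to graphs by composing with a collapsing map.

We say that a map $f:X\to M$ is \emph{proper off} a closed set $\Sigma\subset M$ if $f^{-1}(K)$ is compact for every compact $K\subset M\setminus\Sigma$. Examples are the proper maps to $M\setminus\Sigma$ and, for a suitable finite $\Sigma$, the maps that are locally constant at infinity. When $M$ is closed, $m\ge3$ and $\dim\Sigma\le1$, such a map between oriented $m$-manifolds has a degree (Section~\ref{ssec:sets}).

Our first result extends Llarull's theorem to these maps.

\begin{mainthm}\label{thm:A}
Let $m\ge3$ and let $\Sigma\subset\Sph^m$ be a closed set with $\dim\Sigma\le1$. Let $(X,g)$ be a complete connected spin $m$-manifold with $\scal_g\ge m(m-1)$. If a smooth area nonincreasing map $f:X\to\Sph^m$ is proper off $\Sigma$ and has nonzero degree, then $f$ is an isometry.
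\end{mainthm}

Open subsets of the sphere are spin, so Gromov's conjecture follows, in a form that also excludes equality.

\begin{maincor}\label{cor:B}
Let $m\ge2$ and let $\Sigma\subset\Sph^m$ be a nonempty closed set with $\dim\Sigma\le1$. Then no complete metric $g$ on $\Sph^m\setminus\Sigma$ with $\scal_g\ge m(m-1)$ dominates the round metric on two-vectors.
\end{maincor}

In fact it is enough that $\Sigma$ look one-dimensional at the scale of a hemisphere.

\begin{mainthm}\label{thm:C}
Let $m\ge3$ and let $\Sigma\subsetneq\Sph^m$ be a nonempty closed set. Suppose that there is a continuous map from $\Sigma$ to a finite graph, each fiber of which lies in an open hemisphere. Then the conclusion of Corollary~\ref{cor:B} holds. In particular, it holds if the Urysohn $1$-width of $\Sigma$ is less than $\pi/2$.
\end{mainthm}

Here the complement may be disconnected, and the metric is understood to be given on all of its components. Hemispheres cannot be replaced by balls of a larger radius independent of $m$ (Proposition~\ref{prop:sharp}).

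For the spin targets of Goette and Semmelmann we obtain the sharp inequality. We do not treat its equality case.

\begin{mainthm}\label{thm:D}
Let $M$ be a closed connected spin $m$-manifold, $m\ge4$, with nonnegative curvature operator and $\chi(M)\ne0$. Let $\Sigma\subset M$ be a closed set with $\dim\Sigma\le1$, and let $(X,g)$ be a complete spin $m$-manifold. If a smooth area nonincreasing map $f:X\to M$ is proper off $\Sigma$ and has nonzero degree, then
\[
\inf_X\,(\scal_g-\scal_M\circ f)\le0 .
\]
\end{mainthm}

The proofs deform the twisting bundle $E$ instead of collapsing $\Sigma$. Cover $\Sigma$ by small open sets without triple intersections. A connection can be cut along the overlaps and glued back by parallel automorphisms, and this does not change its curvature (Lemma~\ref{lem:reglue}). The nerve of the cover is a graph, and on its universal covering there is room to turn a connection off slowly. In this way we build two bundles $V$ and $W$, attached to the vertices and to the edges of the nerve. Both can be deformed to trivial bundles, and $V$ is a regluing of $E\oplus W$. Hence $E$ can be stably deformed to a trivial bundle near $\Sigma$, with an arbitrarily small increase of curvature (Proposition~\ref{prop:flatten}). The twisted Dirac operators remain invertible at infinity during the deformation, so their index, or their spectral flow, does not change.

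\subsection*{Relation to earlier work}
Our starting point is the work of Liu on area enlargeability. He normalizes maps at infinity by modifications that factor through an interval and therefore cost no area \cite[Lemma~2.4]{Liu26}, and he combines this with cutting and regluing coverings along necks \cite[\S4]{Liu26}. We transfer these two steps from maps to connections, and from the neck of a connected sum to the overlaps of a cover. The cancellation between $V$ and $W$ comes from the bijection between the edges of a rooted tree and its vertices other than the root. This device is borrowed from the $K$-theory of groups acting on trees, in the work of Pimsner and Voiculescu \cite{PV82} and of Julg and Valette \cite{JV84}.

Xie \cite{Xie21} introduced a wrapping property for subsets of the sphere, which holds for closed subsets of an open hemisphere because the sphere can be folded. We use such folds on the individual members of a cover. Rigidity for $L^\infty$ metrics was proved by Chu, Lee and Zhu \cite{CLZ24} for finite singular sets, and by Wang and Xie \cite{WX24} for simplicial complexes of large codimension with the wrapping property, including disjoint unions of trees. Both papers pass through complete metrics. They also use the trace norm form of Llarull's estimate (see \cite{Lis10}), which we need for the equality case.

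For the sphere minus two antipodal points and distance nonincreasing maps, completeness is unnecessary \cite{BBHW24,WX23}. For closed manifolds and distance nonincreasing maps, the spin hypothesis was removed in \cite{WWXZ26}. We keep both hypotheses. The new ingredient of this paper is Proposition~\ref{prop:flatten}.

\subsection*{Plan of the paper}
Section~\ref{sec:prelim} contains the topological and analytic preliminaries. Section~\ref{sec:flatten} constructs the deformation of connections. Theorem~\ref{thm:A}, Corollary~\ref{cor:B} and Theorem~\ref{thm:C} are proved in Section~\ref{sec:sphere}. Section~\ref{sec:other} proves Theorem~\ref{thm:D} and the sharpness statement.

\subsection*{Notation}
Manifolds are smooth, oriented and without boundary. The letter $M$ denotes a closed connected Riemannian $m$-manifold with $m\ge3$. A disconnected manifold is called complete if each of its components is complete. By $\dim\Sigma$ we mean the covering dimension. The Urysohn $1$-width of a compact metric space is the infimum of the numbers $w$ for which it maps continuously to a finite graph with fibers of diameter at most $w$.

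If a linear map $L$ has singular values $\sigma_1\ge\dots\ge\sigma_m$, then $\|\Lambda^2L\|=\sigma_1\sigma_2$ is the operator norm of $\Lambda^2L$ and $\|\Lambda^2L\|_1=\sum_{i<j}\sigma_i\sigma_j$ is its trace norm. A map $f$ is \emph{area nonincreasing} if $\|\Lambda^2df\|\le1$. Clifford multiplication is denoted by $c$, with $c(v)^2=-|v|^2$. We write $\Ahat$ and $\ch$ for the Chern--Weil forms, and integrals refer to the component of top degree.

\section{Preliminaries}\label{sec:prelim}

\subsection{One-dimensional sets}\label{ssec:sets}

A \emph{cover of order two} of a closed set $\Sigma\subset M$ is a finite collection $\{U_v\}$ of nonempty open subsets of $M$ whose union contains $\Sigma$, such that no point of $M$ lies in three of them. If finitely many compact sets cover $\Sigma$ and have no triple intersections, then their sufficiently small open neighborhoods form such a cover.

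\begin{lemma}\label{lem:topology}
Let $\Sigma\subset M$ be closed with $\dim\Sigma\le1$.
\begin{enumerate}
\item[(i)] The set $\Sigma$ has covers of order two by sets of arbitrarily small diameter.
\item[(ii)] The natural map $H^j_c(M\setminus\Sigma;\mathbf R)\to H^j(M;\mathbf R)$ is an isomorphism for $j\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By definition, $\Sigma$ has arbitrarily fine finite relatively open covers without triple intersections. Shrinking such a cover to a closed one and passing to neighborhoods in $M$ gives (i). The \v Cech cohomology of $\Sigma$ vanishes in degrees at least two, so (ii) follows from the exact sequence
\[
\check H^{j-1}(\Sigma)\to H^j_c(M\setminus\Sigma)\to H^j(M)\to\check H^j(\Sigma).\qedhere
\]
\end{proof}

Let $X$ be an $m$-manifold and let $f:X\to M$ be smooth and proper off such a set $\Sigma$. Forms with compact support in $M\setminus\Sigma$ pull back to forms with compact support. We put $\deg(f)=\int_Xf^*\omega$, where $\omega$ is an $m$-form with compact support in $M\setminus\Sigma$ and integral one. By (ii), this does not depend on $\omega$.

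\subsection{Families of connections}

To treat both parities together, let $P$ be a point if $m$ is even and the circle $\mathbf R/\mathbf Z$ if $m$ is odd. A \emph{family} over a manifold $N$ is a Hermitian bundle with a unitary connection on $N\times P$. Isomorphisms of families are unitary and parallel. A family is \emph{trivial} if it is isomorphic to the product bundle $\triv^k$ with the connection $d$. The pullback of a family by a map $h$ is its pullback by $h\times\mathrm{id}_P$.

Let $F$ be a family over an open set $N\subset M$. For $(y,\tau)\in N\times P$ and a linear map $L:\mathbf R^m\to T_yM$, consider the self-adjoint operator
\[
\mathcal R^F(L,\tau)=\sum_{i<j}c(e_i)c(e_j)\otimes R^F_{(y,\tau)}(Le_i,Le_j)
\]
on the tensor product of the spinor module with $F_{(y,\tau)}$. It does not depend on the orthonormal basis $(e_i)$ of $\mathbf R^m$. Let $\kappa(F)(y)$ be the least number such that
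\[
4\,\mathcal R^F(L,\tau)\ge-\kappa(F)(y)\qquad\text{for all }\tau\in P\text{ and all }L\text{ with }\|\Lambda^2L\|\le1 .
\]
The function $\kappa(F)$ is nonnegative and involves only the curvature in the directions of $N$. The following properties are immediate.
\begin{enumerate}
\item[(K1)] We have $\kappa(F\oplus F')=\max\{\kappa(F),\kappa(F')\}$, and $\kappa(F)=0$ if $F$ is trivial.
\item[(K2)] Multiplying the curvature by a number in $[0,1]$ does not increase $\kappa$. Adding to the curvature a term of operator norm at most $\eta$ on orthonormal pairs increases $\kappa$ by at most $2m(m-1)\eta$, whatever the rank of $F$.
\end{enumerate}

A family over a spin manifold $(X,g)$ defines twisted Dirac operators $D_\tau$ on $X$, one for each $\tau\in P$. If the family is $f^*F$ and $f$ is area nonincreasing, the Lichnerowicz formula gives
\begin{equation}\label{eq:lich}
\|D_\tau s\|^2\ge\|\nabla s\|^2+\frac14\int_X\bigl(\scal_g-\kappa(F)\circ f\bigr)|s|^2\,dV_g
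\end{equation}
for compactly supported $s$. If $X$ is complete, then $D_\tau$ is essentially self-adjoint \cite[Theorem~1.17]{GL83}, and we use the same symbol for its closure.

The next lemma recalls the twisting bundles of \cite{Lla98} and, in odd dimensions, of \cite{LSW24,Bar24}.

\begin{lemma}\label{lem:bott}
For $m\ge3$ there is a family $E_0$ over $\Sph^m$ with topologically trivial determinant such that $\int_{\Sph^m\times P}\ch(E_0)\ne0$ and
\begin{equation}\label{eq:trace}
4\,\mathcal R^{E_0}(L,\tau)\ge-2\|\Lambda^2L\|_1\qquad\text{for all }L\text{ and }\tau .
\end{equation}
In particular, $\kappa(h^*E_0)\le2\|\Lambda^2dh\|_1$ for every smooth map $h:\Sph^m\to\Sph^m$.
\end{lemma}

\begin{proof}
The spinor bundle $S$ of $\Sph^m$ has curvature $R^S(v,w)=-\frac12c(v)c(w)$ on orthonormal pairs. If $m$ is even, take $E_0=S^+$, whose Chern character has integral $\pm1$.

If $m$ is odd, let $\lambda(\tau)$ increase from $-\frac12$ to $\frac12$ on $[0,1]$ and be constant near the endpoints. The connection $\nabla^S+\lambda(\tau)c$ has curvature $(1-4\lambda^2)R^S$. It is flat, hence trivial, at both endpoints, and gluing the two ends by an isomorphism gives $E_0$. Since $c(e_1)\cdots c(e_m)$ is a scalar, the top component of $\ch(E_0)$ is a nonzero constant multiple of $\lambda'(1-4\lambda^2)^{(m-1)/2}\,d\tau\wedge dV$. Its integral is not zero.

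In both cases the curvature along $\Sph^m$ has norm at most $\frac12$ on orthonormal pairs, and a singular value decomposition of $L$ gives \eqref{eq:trace}. The determinant is trivial because $H^2(\Sph^m\times P;\mathbf Z)=0$. The last assertion follows from $\|\Lambda^2(dh\circ L)\|_1\le\|\Lambda^2dh\|_1\|\Lambda^2L\|$.
\end{proof}

\subsection{An index lemma}

An area nonincreasing map may have unbounded differential. A path of connections on the target therefore yields Dirac operators whose differences are unbounded, and the invariance of the index needs an argument. The kind of continuity that we verify was studied by Wahl \cite{Wah08}.

We use two known formulas on a complete connected spin $m$-manifold $X$ with $\inf\scal>0$. Its untwisted Dirac operator $D$ is invertible. If $m$ is even and $F$ is a Hermitian bundle with a unitary connection that is trivial outside a compact set, then
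\begin{equation}\label{eq:GL}
\operatorname{ind}(D^F)=\int_X\Ahat(X)\wedge\bigl(\ch(F)-\rk F\bigr)
\end{equation}
by the relative index theorem \cite[Theorem~4.18]{GL83}. If $m$ is odd and $\rho:X\to U(k)$ is smooth and equal to the identity outside a compact set, then the spectral flow of the linear path is
\begin{equation}\label{eq:sf}
\operatorname{sf}(D,\rho^{-1}D\rho)=\pm\int_X\Ahat(X)\wedge\ch(\rho),
\end{equation}
where $\ch(\rho)$ is the odd Chern character. This is \cite[Theorem~2.12]{Shi25}, applied to $\rho$ and the constant map, together with \cite[Theorem~2.8]{Get93}. The Callias potential used there can be shrunk to zero because $D$ is invertible.

\begin{lemma}\label{lem:index}
Let $X$ be a complete connected spin $m$-manifold with $\inf\scal>0$. Let $\nabla^t$, $t\in[0,1]$, be a smooth path of unitary connections on a Hermitian bundle $F\to X\times P$, with twisted Dirac operators $D_{\tau,t}$ on $X$. Suppose that
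\begin{enumerate}
\item[(i)] there are $a>0$ and a compact set $K$ such that $\|D_{\tau,t}s\|\ge a\|s\|$ for all $\tau,t$ and all smooth $s$ with compact support in $X\setminus K$;
\item[(ii)] the operators $D_{\tau,0}$ have trivial $L^2$-kernel;
\item[(iii)] $\nabla^1$ is trivial outside a compact set.
\end{enumerate}
Then $\int_{X\times P}\Ahat(X)\wedge\bigl(\ch(\nabla^1)-\rk F\bigr)=0$.
\end{lemma}

\begin{proof}
Write $z=(\tau,t)$ and fix $0<b<a$. We first let $z$ vary in a small compact set, over which we identify the bundles $F|_{X\times\{\tau\}}$ smoothly and unitarily. By (i), the spectrum of $D_z$ in $(-a,a)$ is discrete.

Let $D_zs=\lambda s$ with $|\lambda|\le b$ and $\|s\|=1$. For every $\eta>0$, completeness provides a smooth function $\zeta:X\to[0,1]$ that vanishes near $K$, equals one outside a compact set and satisfies $|d\zeta|\le\eta$. The inequality in (i) extends to $\zeta s$ by approximation, so
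\[
a\|\zeta s\|\le\|D_z(\zeta s)\|\le b\|\zeta s\|+\eta .
\]
Hence these eigenspinors have uniformly small tails. By local elliptic estimates and Rellich's theorem, they form a precompact subset of $L^2$. An orthonormal system in a fixed precompact set has bounded cardinality. Therefore, for a continuous real function $\varphi$ supported in $[-b,b]$, the operators $\varphi(D_z)$ have bounded rank and map the unit ball into a fixed compact set.

The map $z\mapsto D_zs$ is continuous for $s$ in the common core $C_c^\infty$. Thus $\varphi(D_z)$ is strongly continuous \cite[Theorems~VIII.20 and~VIII.25]{RS80}. Put $T_z=\varphi(D_z)-\varphi(D_{z_0})$. Since bounded strong convergence is uniform on compact sets, $\|T_z\|^2=\|T_z^2\|\to0$ as $z\to z_0$. As the ranks are bounded, $\varphi(D_z)$ is continuous in trace norm.

\emph{Case~1: $m$ is even.} Take $\varphi$ even with $\varphi(0)=1$. The index of $D_t$ is the supertrace of $\varphi(D_t)$, so it is independent of $t$. It vanishes by (ii), and \eqref{eq:GL} gives the assertion.

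\emph{Case~2: $m$ is odd.} By (ii) and the precompactness above, the eigenvalues of the operators $D_{\tau,0}$ do not accumulate at zero. Decrease $b$ so that none of them lies in $[-b,b]$. Let $\psi$ be continuous and nondecreasing, equal to $0$ on $(-\infty,-b]$ and to $1$ on $[b,\infty)$. Then $\det\exp(2\pi i\psi(D_z))$ is a continuous function $P\times[0,1]\to U(1)$. Its winding number on $P\times\{t\}$ is the spectral flow of the loop $D_{\cdot,t}$. This is zero for $t=0$, hence for $t=1$.

Add to $(F,\nabla^1)$ a family that is pulled back from $X$ and trivial outside a compact set, chosen so that the trivialization of the sum at infinity extends over $X\times\{0\}$. This changes neither the spectral flow nor the integral. Parallel transport around $P$ identifies the new bundle with the mapping torus of a map $\rho:X\to U(k)$ that equals the identity outside a compact set. A linear homotopy with compact support joins its connection to the one given by $d+\tau\rho^{-1}d\rho$, with $\tau$ reparametrized near the endpoints. This again preserves both quantities, and \eqref{eq:sf} gives the assertion.
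\end{proof}

\section{Stable deformation of connections}\label{sec:flatten}

Let $N\subset M$ be open and let $\theta\ge0$ be a function on $N$. For families $F,F'$ over $N$, write $F\simeq_\theta F'$ if a smooth path of unitary connections with $\kappa\le\theta$ leads from $F$ to a family isomorphic to $F'$. This relation is symmetric and transitive, and by (K1) it is compatible with direct sums. The gluing maps of the underlying bundle may also be varied smoothly along the path, because a Hermitian bundle over $N\times P\times[0,1]$ is isomorphic to a pullback from $N\times P$.

\begin{lemma}\label{lem:reglue}
Let $N$ be the union of finitely many open sets $U_v$ without triple intersections. Let $F$ and $F'$ be families over $N$ that are isomorphic over each $U_v$. If $\kappa(F)\le\theta$, then $F\simeq_\theta F'$.
\end{lemma}

\begin{proof}
Let $\phi_v:F\to F'$ be an isomorphism over $U_v$, and order the indices. For $v<w$, the automorphism $\phi_w^{-1}\phi_v$ of $F$ over $(U_v\cap U_w)\times P$ is unitary and parallel. Its eigenvalues are locally constant and its eigenspaces are parallel. Taking arguments in $[0,2\pi)$, we write it as $\exp\xi_{vw}$ with $\xi_{vw}$ parallel and skew-adjoint.

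Glue the restrictions $F|_{U_v}$ by the maps $\exp(t\xi_{vw})$. There is no cocycle condition to check, and the connections match because the gluing maps are parallel. The resulting family is locally isomorphic to $F$ for every $t$. It equals $F$ for $t=0$, and for $t=1$ the maps $\phi_v$ identify it with $F'$.
\end{proof}

The local input for our construction is the following.

\begin{definition}\label{def:contraction}
Let $E$ be a family of rank $r$ over $M$ and let $\theta:M\to[0,\infty)$. A \emph{$\theta$-contraction} of $E$ over an open set $U$ is a pair $(\alpha,\phi)$ such that
\begin{enumerate}
\item[(i)] $\alpha=(\alpha^s)_{s\in[0,1]}$ is a smooth path of $\mathfrak u(r)$-valued one-forms on all of $M\times P$, with $\alpha^0=0$ and $\kappa(\triv^r,d+\alpha^s)\le\theta$;
\item[(ii)] $\phi:(\triv^r,d+\alpha^1)\to E$ is an isomorphism of families over $U$.
\end{enumerate}
We call $E$ \emph{$\theta$-contractible along} a cover $\{U_v\}$ if there are $\theta$-contractions $(\alpha_v,\phi_v)$ over the sets $U_v$ such that, whenever $U_v\cap U_w\ne\emptyset$, the pairs $(\alpha_v,\phi_v)$ and $(\alpha_w,\phi_w)$ are joined by a smooth path of $\theta$-contractions over $U_v\cap U_w$.
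\end{definition}

The overlaps may be extremely thin, so patching the contractions with a partition of unity would create large curvature. The next proposition avoids this at the price of increasing the rank.

\begin{proposition}\label{prop:flatten}
Let $E$ be a family over $M$ with topologically trivial determinant. Suppose that $E$ is $\theta$-contractible along a cover of order two of a closed set $\Sigma$. For every $\varepsilon>0$ there are an integer $k$, an open neighborhood $N'$ of $\Sigma$ and a smooth path of unitary connections $\nabla^t$ on $E\oplus\triv^k\to M\times P$ such that
\begin{enumerate}
\item[(i)] $\nabla^0=\nabla^E\oplus d$;
\item[(ii)] $\kappa(\nabla^t)\le\theta+\varepsilon$ on $N'$ for all $t\in[0,1]$;
\item[(iii)] $\nabla^1$ is trivial over $N'$, and its curvature is trace-free on $M\times P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\{U_v\}$ be the cover, with contractions $(\alpha_v,\phi_v)$, and let $\{\psi_v\}$ be a subordinate smooth partition of unity on $\bigcup_vU_v$. Choose an open neighborhood $N$ of $\Sigma$ with compact closure in $\bigcup_vU_v$, and replace $U_v$ by $U_v\cap N$. Then $|d\psi_v|\le C_1$ on $N$ for some constant $C_1$.

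Let $G$ be the graph whose vertices are the indices $v$ and whose edges are the pairs of distinct indices with $U_v\cap U_w\ne\emptyset$. Order the endpoints of each edge. For the edge $e=(v,w)$, fix a path $(\alpha_{e,t},\phi_{e,t})$ of $\theta$-contractions over $U_v\cap U_w$ from $(\alpha_v,\phi_v)$ at $t=0$ to $(\alpha_w,\phi_w)$ at $t=1$. By compactness, all the forms $\partial_s\alpha_v^s$ and $\partial_s\alpha^s_{e,t}$ are bounded by a constant $C_2$.

Let $\alpha$ be one of the paths $\alpha_v$ or $\alpha_{e,t}$, and let $\mu$ be a smooth function with values in $[0,1]$ on an open subset of $M$. We write $\alpha^\mu$ for the form that equals $\alpha^{\mu(y)}$ at $(y,\tau)$. The curvature of $d+\alpha^\mu$ is
\[
R^{d+\alpha^s}\big|_{s=\mu}+d\mu\wedge\partial_s\alpha^s\big|_{s=\mu}.
\]
Hence (K2) gives
\begin{equation}\label{eq:slow}
\kappa(d+\alpha^\mu)\le\theta+4m(m-1)C_2|d\mu| .
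\end{equation}
Fix an integer $J\ge5$ with $24m(m-1)C_1C_2\le J\varepsilon$. Below, $\simeq$ stands for $\simeq_{\theta+\varepsilon}$ over $N$.

\emph{Step~1: Slow cutoffs on the universal covering.} A \emph{walk} of length $j\ge0$ is a sequence $\gamma=(v_0,\dots,v_j)$ of vertices of $G$ in which consecutive vertices are adjacent and $v_{i+1}\ne v_{i-1}$. The walks starting at $v_0$ are the vertices of the universal covering tree based at $v_0$. On $U_{v_j}$ put
\[
\ell_\gamma=j+1-\psi_{v_j}-2\psi_{v_{j-1}},
\]
where the last term is omitted if $j=0$. Then $|\ell_\gamma-j|\le1$ and $|d\ell_\gamma|\le3C_1$. Suppose that $\gamma w=(v_0,\dots,v_j,w)$ is also a walk. On $U_{v_j}\cap U_w$ we have $\psi_{v_j}+\psi_w=1$ and $\psi_{v_{j-1}}=0$, so both $\ell_\gamma$ and $\ell_{\gamma w}$ equal $j+1-\psi_{v_j}$ there.

Choose a smooth function $\mu:\mathbf R\to[0,1]$ with $\mu=1$ on $(-\infty,1]$, $\mu=0$ on $[J-1,\infty)$ and $|\mu'|\le2/J$. Put $\mu_\gamma=\mu\circ\ell_\gamma$, and define a family over $U_{v_j}$ by
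\[
B_\gamma=\bigl(\triv^r,\ d+\alpha_{v_0}^{\mu_\gamma}\bigr).
\]
Since $|d\mu_\gamma|\le6C_1/J$, inequality \eqref{eq:slow} gives $\kappa(B_\gamma)\le\theta+\varepsilon$. Moreover:
\begin{enumerate}
\item[(a)] $B_\gamma=B_{\gamma w}$ over $U_{v_j}\cap U_w$;
\item[(b)] if $\gamma$ has length $J$, then $\mu_\gamma=0$ and $B_\gamma=(\triv^r,d)$;
\item[(c)] $\mu_{(v)}=1$, so that $\phi_v$ is an isomorphism $B_{(v)}\to E$ over $U_v$.
\end{enumerate}

\emph{Step~2: The vertex bundle.} For a vertex $u$, let $\Gamma_u$ be the finite set of walks of length at most $J$ that end at $u$. Add dummy labels $\gamma$, with $B_\gamma=(\triv^r,d)$, until all the sets $\Gamma_u$ have the same cardinality $q$.

For adjacent vertices $u,w$ we define a bijection between $\Gamma_u$ and $\Gamma_w$. Match each walk $\gamma\in\Gamma_u$ with $\gamma w$ whenever $\gamma w\in\Gamma_w$, and each walk $\gamma\in\Gamma_w$ with $\gamma u$ whenever $\gamma u\in\Gamma_u$. Thus a walk that reaches $u$ from $w$ is matched with its truncation, and every other walk in $\Gamma_u$ of length less than $J$ is matched with its extension. The remaining labels are dummies or walks of length $J$. There are equally many of them on the two sides, and we match them arbitrarily.

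Let $V$ be the family over $N$ with
\[
V|_{U_u}=\bigoplus_{\gamma\in\Gamma_u}B_\gamma ,
\]
in which matched summands are glued by the identity of $\triv^r$. The connections agree on the overlaps by (a) and (b), and there are no triple intersections. Now replace every $\mu_\gamma$ by $(1-t)\mu_\gamma$. This preserves (a), (b) and the bound on $\kappa$. At $t=1$ the family is trivial over each $U_u$, so Lemma~\ref{lem:reglue} yields
\begin{equation}\label{eq:V}
V\simeq\triv^{qr}.
\end{equation}

\emph{Step~3: The edge bundle.} We define a family $W$ by leaving out the walks of length zero:
\[
W|_{U_u}=\bigoplus_{\gamma\in\Gamma_u\setminus\{(u)\}}B_\gamma .
\]
Over the overlap belonging to an edge $e=(v,w)$, exactly two summands have lost their partners. They are $B_{(v,w)}$, which was matched with $B_{(v)}$, and $B_{(w,v)}$, which was matched with $B_{(w)}$. By (a) and (c), we have $\mu_{(v,w)}=\mu_{(w,v)}=1$ on $U_v\cap U_w$. We may therefore glue these two summands by the isomorphism
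\[
\phi_w^{-1}\phi_v:B_{(v,w)}\to B_{(w,v)} .
\]
All other summands are glued as in $V$. Apart from the trivial summands matched arbitrarily, these other gluings join walks with the same first two vertices.

We deform $W$ in two stages. In the first stage, for each ordered edge $e=(v,w)$ and each walk $\gamma$ that begins with $v,w$, we replace $\alpha_v$ by $\alpha_{e,t}$ in the definition of $B_\gamma$. The walks that begin with $w,v$ are left unchanged. At the same time we replace the gluing map $\phi_w^{-1}\phi_v$ by $\phi_w^{-1}\phi_{e,t}$, which is parallel by Definition~\ref{def:contraction}(ii). Property (a) persists for walks of positive length, and (b) persists because $\alpha^0_{e,t}=0$.

At the end of this stage, all walks whose first edge is $e$, traversed in either direction, use the same path $\alpha_w$, and every gluing map between summands is the identity. In the second stage we can therefore replace every $\mu_\gamma$ by $(1-t)\mu_\gamma$. By \eqref{eq:slow} and (K1), $\kappa\le\theta+\varepsilon$ in both stages. The final family is trivial over each $U_u$, and Lemma~\ref{lem:reglue} yields
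\begin{equation}\label{eq:W}
W\simeq\triv^{(q-1)r}.
\end{equation}

\emph{Step~4: Cancellation.} By (c), the families $V$ and $E\oplus W$ are isomorphic over each $U_u$. Lemma~\ref{lem:reglue}, \eqref{eq:V} and \eqref{eq:W} give
\[
E\oplus\triv^{(q-1)r}\simeq E\oplus W\simeq V\simeq\triv^{qr}.
\]
Let $\widetilde\nabla^t$ be the resulting path of connections on $E\oplus\triv^{(q-1)r}$ over $N$, starting at $\nabla^0=\nabla^E\oplus d$. Choose a real function $\zeta\in C_c^\infty(N)$ that equals one on an open neighborhood $N'$ of $\Sigma$. The connections $\nabla^t=\nabla^0+\zeta(\widetilde\nabla^t-\nabla^0)$ on $M\times P$ have all the required properties, except possibly the vanishing of the trace.

In a global unitary trivialization of $\det E$, write $\det\nabla^1=d+\beta$. This connection is trivial over $N'$, so $d\beta=0$ there. The connections $d-t\beta$ on $\triv$ are thus flat over $N'$, and the last of them is trivial over $N'$. Replacing $\nabla^t$ by $\nabla^t\oplus(d-t\beta)$ completes the proof.
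\end{proof}

In the following consequence, $\int_P$ denotes integration along the fiber of $M\times P\to M$.

\begin{corollary}\label{cor:vanishing}
Let $E$, $\theta$ and $\Sigma$ be as in Proposition~\ref{prop:flatten}. Let $(X,g)$ be a complete spin $m$-manifold, possibly disconnected, with $\inf\scal_g>0$, and let $f:X\to M$ be smooth, area nonincreasing and proper off $\Sigma$. Suppose that $\scal_g\ge\theta\circ f+\delta$ outside a compact set for some $\delta>0$, and that the Dirac operators twisted by $f^*E$ have trivial $L^2$-kernel.

Then the class of $\int_P(\ch(E)-\rk E)$ in $H^*(M;\mathbf R)$ is represented by a closed form $\xi$ with compact support in $M\setminus\Sigma$ and no components of degree less than three, such that
\[
\int_X\Ahat(X)\wedge f^*\xi=0 .
\]
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:flatten} with $\varepsilon=\delta/2$, and put $\xi=\int_P(\ch(\nabla^1)-\rk E-k)$. This form represents the stated class and vanishes on $N'$. The integrand has no components of degree less than four, because the curvature of $\nabla^1$ is trace-free.

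We apply Lemma~\ref{lem:index} to $f^*\nabla^t$ on each component of $X$. The set $f^{-1}(M\setminus N')$ is compact, which gives hypothesis (iii). Together with \eqref{eq:lich}, it also gives (i), with $a^2=\delta/8$. Hypothesis (ii) holds on the summand $f^*E$ by assumption, and on the trivial summand because $\inf\scal_g>0$. It remains to sum over the finitely many components that meet the support of $f^*\xi$.
\end{proof}

\section{Area extremality of the sphere}\label{sec:sphere}

We call a cover of order two of $\Sigma\subset\Sph^m$ \emph{hemispherical} if the closure of each member lies in an open hemisphere.

\begin{proposition}\label{prop:sphere}
Let $m\ge3$ and let $\Sigma\subsetneq\Sph^m$ be a closed set with a hemispherical cover. Let $(X,g)$ be a complete spin $m$-manifold with $\scal_g\ge m(m-1)$, and let $f:X\to\Sph^m$ be smooth, area nonincreasing and proper off $\Sigma$. Suppose that $f$ maps no component of $X$ isometrically onto $\Sph^m$. Then there is a closed form $\xi$ with compact support in $\Sph^m\setminus\Sigma$ and no components of degree less than three, such that
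\[
\int_{\Sph^m}\xi\ne0\qquad\text{and}\qquad\int_X\Ahat(X)\wedge f^*\xi=0 .
\]
\end{proposition}

\begin{proof}
Let $\{U_v\}$ be the cover. Choose points $p_v$ and $\varrho<\pi/2$ with $\overline{U_v}\subset B(p_v,\varrho)$.

\emph{Step~1: A strict inequality at infinity.} Choose an open ball $B$ with $\overline B\cap\Sigma=\emptyset$. By solving a Poisson equation, we find a smooth vector field $Z$ on $\Sph^m$ with $\operatorname{div}Z=-1$ outside $B$. Let $h_t$ be its flow. Uniformly on $\Sph^m$,
\[
\theta_t:=2\|\Lambda^2dh_t\|_1=m(m-1)+2(m-1)\,t\operatorname{div}Z+O(t^2).
\]
Put $Q_t=\scal_g-2\|\Lambda^2d(h_t\circ f)\|_1$. For all small $t>0$ we obtain
\begin{equation}\label{eq:strict}
Q_t\ge\scal_g-\theta_t\circ f\ge t\qquad\text{outside the compact set }f^{-1}(\overline B).
\end{equation}

We have $Q_0\ge0$. If $Q_0$ vanished on a component of $X$, the singular values of $df$ would satisfy $\sigma_i\sigma_j=1$ there for all $i\ne j$. As $m\ge3$, they would all equal one. By completeness, this component would be a Riemannian covering of $\Sph^m$, hence mapped isometrically onto it, which is excluded.

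Thus there is a compact smooth domain $K\supset f^{-1}(\overline B)$ such that $Q_0$ is positive somewhere on each component of $K$. The first Neumann eigenvalue of $-\Delta+\frac14Q_0$ on $K$ is positive. Since $Q_t\to Q_0$ uniformly on $K$, the same holds for $-\Delta+\frac14Q_t$ when $t$ is small. Fix $t>0$ for which this and \eqref{eq:strict} hold, and for which $h_t(U_v)\subset B(p_v,\varrho)$ for all $v$. Put
\[
h=h_t,\qquad\theta=\theta_t,\qquad E=h^*E_0 .
\]
By the Lichnerowicz formula, \eqref{eq:trace} and Kato's inequality, the Dirac operators twisted by $f^*E$ satisfy
\[
\|D_\tau s\|^2\ge\int_X\Bigl(\bigl|d|s|\bigr|^2+\tfrac14Q_t|s|^2\Bigr)dV_g\ge c_0\|s\|^2
\]
for compactly supported $s$ and some $c_0>0$. For the second inequality, treat $K$ and $X\setminus K$ separately. In particular, these operators have trivial $L^2$-kernel.

\emph{Step~2: Contractions from folds.} We show that $E$ is $\theta$-contractible along $\{U_v\}$. Choose a smooth function $\lambda:[0,\pi]\to[0,\pi/2]$ with $\lambda(x)=x$ on $[0,\varrho]$, $\lambda(\pi-x)=\lambda(x)$ and $|\lambda'|\le1$. For $p\in\Sph^m$ and $s\in[0,1]$, define $\Phi_{p,s}:\Sph^m\to\Sph^m$ by
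\[
\Phi_{p,s}\bigl(\exp_p(x\nu)\bigr)=\exp_p\bigl(s\lambda(x)\nu\bigr),\qquad x\in[0,\pi],\quad|\nu|=1 .
\]
These maps are smooth and depend smoothly on $(p,s)$. At $-p$ this follows from their invariance under the reflection that exchanges $p$ and $-p$. They are $1$-Lipschitz, because $|s\lambda'|\le1$ and $\sin(s\lambda(x))\le\sin x$. Their images lie in the closed hemisphere centered at $p$. The map $\Phi_{p,0}$ is constant, and $\Phi_{p,1}$ is the identity on $B(p,\varrho)$.

A \emph{frame at $p$} is a unitary trivialization $\mathfrak f$ of $E_0$ over $\{p\}\times P$. Radial parallel transport extends it over $(\Sph^m\setminus\{-p\})\times P$. Let $a_{\mathfrak f}$ be the connection form in this trivialization, and put
\[
\alpha^s_{\mathfrak f}=(\Phi_{p,s}\circ h)^*a_{\mathfrak f}-(1-s)(\Phi_{p,0}\circ h)^*a_{\mathfrak f}.
\]
Then $\alpha^0_{\mathfrak f}=0$. The second term is a form on $P$ and does not affect $\kappa$, so Lemma~\ref{lem:bott} gives
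\[
\kappa(d+\alpha_{\mathfrak f}^s)\le2\|\Lambda^2d(\Phi_{p,s}\circ h)\|_1\le\theta .
\]
Over $h^{-1}(B(p,\varrho))$ we have $\alpha^1_{\mathfrak f}=h^*a_{\mathfrak f}$. Thus $\alpha_{\mathfrak f}$ and the pulled back trivialization form a $\theta$-contraction of $E$ over this set, which depends smoothly on $(p,\mathfrak f)$.

Fix a frame at one point of $\Sph^m$, and let $\mathfrak f_v$ be its parallel transport along some path to $p_v$. This gives a contraction over $U_v$. Suppose that $U_v\cap U_w\ne\emptyset$. Balls of radius $\varrho$ are convex, so $h(U_v\cap U_w)\subset B(p,\varrho)$ for every $p$ on the minimizing segment from $p_v$ to $p_w$. The parallel transport of $\mathfrak f_v$ along this segment differs from $\mathfrak f_w$ by the holonomy of a loop in $\Sph^m$, which is a map $P\to U(r)$. This map is null-homotopic because the loop is contractible. Hence $\mathfrak f_v$ and $\mathfrak f_w$ are joined by a smooth path of frames at points of the segment. This gives the required path of contractions over $U_v\cap U_w$.

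\emph{Step~3: Conclusion.} By \eqref{eq:strict} and the two preceding steps, Corollary~\ref{cor:vanishing} applies with $\delta=t$. The form $\xi$ that it provides satisfies $\int_{\Sph^m}\xi=\int_{\Sph^m\times P}\ch(E_0)\ne0$, since $h$ has degree one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that $f$ is not an isometry. By Lemma~\ref{lem:topology}(i), $\Sigma$ has a hemispherical cover. Let $\xi$ be given by Proposition~\ref{prop:sphere}. By Lemma~\ref{lem:topology}(ii), each component of $\xi$ of degree less than $m$ has a primitive with compact support in $\Sph^m\setminus\Sigma$. The pullback of this primitive has compact support in $X$, so Stokes' theorem gives
\[
0=\int_X\Ahat(X)\wedge f^*\xi=\deg(f)\int_{\Sph^m}\xi\ne0,
\]
which is absurd.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
The components of $\Sph^m\setminus\Sigma$ are noncompact, so the case $m=2$ follows from the Bonnet--Myers theorem. For $m\ge3$, the complement is connected by Lemma~\ref{lem:topology}(ii) with $j=m$. If it carried a metric as in the statement, its inclusion into $\Sph^m$ would be area nonincreasing, proper off $\Sigma$ and of degree one. The inclusion is not surjective, contrary to Theorem~\ref{thm:A}.
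\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By compactness, each point of the graph has a neighborhood whose preimage in $\Sigma$ lies in an open hemisphere. Choose a finite closed cover of the graph that refines these neighborhoods and has no triple intersections. Small neighborhoods of the nonempty preimages of its members form a hemispherical cover of $\Sigma$.

Suppose that $X=\Sph^m\setminus\Sigma$ carries a complete metric with $\scal\ge m(m-1)$ that dominates the round metric on two-vectors. Apply Proposition~\ref{prop:sphere} to the inclusion. Since $TX$ is stably trivial, $\Ahat(X)-1$ is exact. The form $\xi$ is closed and has compact support in $X$, so
\[
0=\int_X\Ahat(X)\wedge\xi=\int_{\Sph^m}\xi\ne0,
\]
a contradiction.

Finally, any two points of a set of diameter at most $\pi/2$ have nonnegative scalar product in $\mathbf R^{m+1}$. The convex hull of such a set does not contain the origin. If the set is compact, it therefore lies in an open hemisphere. This proves the assertion on the width.
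\end{proof}

\section{Other targets and sharpness}\label{sec:other}

On a general manifold there are no folds. We replace them by a logarithmic cutoff in a radial gauge.

\begin{lemma}\label{lem:radial}
Let $m$ be even, let $E\to M$ be a Hermitian bundle with a unitary connection, and let $\varepsilon>0$. Then $E$ is $(\kappa(E)+\varepsilon)$-contractible along every cover of order two whose members have sufficiently small diameter.
\end{lemma}

\begin{proof}
A unitary frame $\mathfrak f$ of $E_p$ extends by radial parallel transport to a ball of fixed radius about $p$. The connection form $a_{\mathfrak f}$ vanishes at $p$, so $|a_{\mathfrak f}|\le C\dist(p,\cdot)$ with $C$ independent of $p$ and $\mathfrak f$.

Let $\eta>0$ be small. Since $\int_0^\eta dx/x=\infty$, there are $\varrho>0$ and a smooth function $\lambda:[0,\infty)\to[0,1]$ with $\lambda=1$ on $[0,\varrho]$, $\lambda=0$ on $[\eta,\infty)$ and $|x\lambda'(x)|\le\eta$. Put $\zeta=s\lambda(\dist(p,\cdot))$ and $\alpha^s_{\mathfrak f}=\zeta a_{\mathfrak f}$, extended by zero. In the radial frame, the curvature of $d+\alpha^s_{\mathfrak f}$ is
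\[
\zeta R^E+d\zeta\wedge a_{\mathfrak f}-\zeta(1-\zeta)\,a_{\mathfrak f}\wedge a_{\mathfrak f}.
\]
The last two terms are $O(\eta)$. If $\eta$ is small enough, then by (K2) we obtain a $(\kappa(E)+\varepsilon)$-contraction over $B(p,\varrho)$, which depends smoothly on $(p,\mathfrak f)$.

Let the sets $U_v$ have diameter less than $\varrho/3$, and choose frames $\mathfrak f_v$ at points $p_v\in U_v$. If $U_v$ meets $U_w$, then $U_v\cap U_w\subset B(p,\varrho)$ for all $p$ on a minimizing segment from $p_v$ to $p_w$. The unitary group is connected, so this segment lifts to a path of frames from $\mathfrak f_v$ to $\mathfrak f_w$. This gives the required path of contractions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Since $\chi(M)\ne0$, the dimension is even. Let $S^\pm$ be the half spinor bundles of $M$. Their determinants are trivial, because $\mathrm{Spin}(m)$ has no nontrivial characters. The pointwise estimate of Goette and Semmelmann \cite[\S1]{GS02} states that, for a nonnegative curvature operator and $\|\Lambda^2L\|\le1$, the operator $4\mathcal R^{S^\pm}(L)$ is bounded below by $-\scal_M$. Thus $\kappa(S^\pm)\le\scal_M$.

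Suppose that $\scal_g\ge\scal_M\circ f+2\delta$ for some $\delta>0$. Then $\inf\scal_g>0$, and by \eqref{eq:lich} the Dirac operators twisted by $f^*S^\pm$ are invertible. By Lemmas~\ref{lem:topology}(i) and~\ref{lem:radial}, Corollary~\ref{cor:vanishing} applies to $S^+$ and $S^-$ with $\theta=\scal_M+\delta$. Let $\xi^\pm$ be the resulting forms.

In $H^*(M;\mathbf R)$, the form $\xi^+-\xi^-$ represents $\ch(S^+)-\ch(S^-)$, which is the Euler class of $M$ up to sign. By Lemma~\ref{lem:topology}(ii), its components of degree less than $m$ have primitives with compact support in $M\setminus\Sigma$. Therefore
\[
0=\int_X\Ahat(X)\wedge f^*(\xi^+-\xi^-)=\pm\deg(f)\,\chi(M)\ne0,
\]
a contradiction.
\end{proof}

We close with a torpedo metric, which shows that the radius $\pi/2$ of the hemispheres in Theorem~\ref{thm:C} is the best one that is independent of the dimension.

\begin{proposition}\label{prop:sharp}
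Let $\Sigma\subset\Sph^m$ be a closed ball of radius $\varrho\in(\pi/2,\pi)$ with $m\cos^2\varrho>2$. Then $\Sph^m\setminus\Sigma$ carries a complete metric with $\scal\ge m(m-1)$ that dominates the round metric.
\end{proposition}

\begin{proof}
The complement is an open ball of radius $r_0=\pi-\varrho$, and $\sin r_0<b:=\sqrt{(m-2)/m}$. Let $\zeta:\mathbf R\to[0,1]$ be smooth and nonincreasing, equal to one on $(-\infty,\sin r_0]$ and to zero on $[b,\infty)$. The solution of
\[
\varphi'=\zeta(\varphi)\sqrt{1-\varphi^2},\qquad\varphi(0)=0,
\]
exists on $[0,\infty)$, is nondecreasing and bounded by $b$, and equals $\sin x$ for $x\le r_0$. Hence $g=dx^2+\varphi(x)^2g_{\Sph^{m-1}}$ is a smooth complete metric on $\mathbf R^m$. Since $\varphi''\le-\zeta^2\varphi$,
\[
\frac{\scal_g}{m-1}=(m-2)\frac{1-(\varphi')^2}{\varphi^2}-2\frac{\varphi''}{\varphi}
\ge(m-2)\Bigl(\zeta^2+\frac{1-\zeta^2}{b^2}\Bigr)+2\zeta^2=m .
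\]
Choose a diffeomorphism $\psi:[0,\infty)\to[0,r_0)$ with $\psi(x)=x$ near zero and $\psi'\le1$. Then $\sin\psi(x)\le\sin\min\{x,r_0\}\le\varphi(x)$. The radial map defined by $\psi$ is therefore a $1$-Lipschitz diffeomorphism from $(\mathbf R^m,g)$ onto $\Sph^m\setminus\Sigma$.
\end{proof}

\end{document}
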